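\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\mbf}{\mathbf}
\newcommand{\car}{\curvearrowright}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\asdim}{asdim}

\title{Cutsets and hyperfiniteness of generic Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Iyer and Shinko that the generic Cantor action of a countable group locally of finite asymptotic dimension is hyperfinite. The original proof rests on the union theorem for Borel asymptotic dimension. We replace it with the observation that, in a graph of dimension less than $d$, any $d$ cutsets can be taken apart and reassembled into as many cutsets as we like.
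\end{abstract}
\maketitle

Throughout, $\Gamma$ denotes a countable discrete group.

\section{Introduction}

An equivalence relation on a standard Borel space is \textbf{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. For Borel equivalence relations with countable classes, this is equivalent to Borel reducibility to eventual equality $E_0$ on $2^\N$ (see \cite[Theorems 5.1 and 7.1]{DJK94}). We call an action hyperfinite when its orbit equivalence relation is hyperfinite.

Let $\Act(\Gamma)$ be the Polish space of \textbf{Cantor actions}, that is, continuous actions $\Gamma \car 2^\N$. When $\Gamma$ is exact, a result of Suzuki \cite{Suz17} implies that the generic Cantor action is hyperfinite almost everywhere with respect to each Borel probability measure. Frisch, Kechris, Shinko and Vidny\'anszky asked whether it is hyperfinite outright \cite[Problem 8.0.16]{FKSV23}. Iyer and Shinko answered this for a class of groups which includes all free groups and all hyperbolic groups:

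\begin{thm}[{\cite{IS24}}]\label{main}
Suppose that every finitely generated subgroup of $\Gamma$ has finite asymptotic dimension. Then the hyperfinite actions form a comeager subset of $\Act(\Gamma)$.
\end{thm}

Their proof has two steps. The first transfers colorings from the group to the generic action. It uses a basis of $\Act(\Gamma)$ built from locally checkable labelling problems, the existence of a dense conjugacy class, and the genericity of freeness. The second step invokes the union theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite[Theorem 7.3]{CJMST23}. Thornton \cite{Tho25} has since recast the finite-dimensional case using topological weak containment, again obtaining hyperfiniteness from \cite{CJMST23}. For quantitative and continuous versions of the union theorem, see \cite{GMRS26} and \cite{KJ26}.

We keep the two steps, but use none of these tools. The main simplification is in the second step. Call a set of edges a cutset if deleting it leaves components of bounded size. Given $d$ cutsets $C_j$ and a well-separated $d$-coloring, let $A^i_j$ be the $i$-th annulus around the $j$-th color class. Then each of the sets
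\[
    C'_i = \bigcup_{j<d} \bigl(C_j \cap A^i_j\bigr)
\]
is again a cutset. So we can increase the number of cutsets without using any edge more often than before. Doing this repeatedly, and setting one cutset aside each time, yields a sequence of cutsets in which each edge occurs only finitely often. This gives hyperfiniteness.

The formula above takes the place of the inductive construction of Borel covers in the proof of the union theorem. The surrounding bookkeeping is modelled on that proof, which descends from the work of Gao and Jackson \cite{GJ15}: keep one object in reserve for each color of the next stage, count how many of them separate a given pair, and take a lower limit. Concentric annuli are a standard device in dimension theory. In the first step, we use a subshift of colorings as in \cite{IS24}, with openness and product arguments of the kind found in \cite{Hoc12} and \cite{FKSV23}. The only outside result in the proof is Brouwer's characterization of Cantor space.

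\section{Background}

For $\mbf a \in \Act(\Gamma)$ and $\gamma \in \Gamma$, let $\gamma^{\mbf a}$ be the corresponding homeomorphism of $2^\N$. In the topology of $\Act(\Gamma)$, we have $\mbf a_n \to \mbf a$ iff $\gamma^{\mbf a_n} \to \gamma^{\mbf a}$ uniformly for every $\gamma$. Brouwer's theorem states that every nonempty compact metrizable zero-dimensional space without isolated points is homeomorphic to $2^\N$ (see \cite[Theorem 7.4]{Kec95}).

We identify a graph on a set $X$ with its set of undirected edges. It has \textbf{bounded components} if there is a finite bound on the number of vertices in its connected components.

The notation $S \Subset \Gamma$ indicates a finite symmetric subset containing $1$. Given such an $S$ and an action $\Gamma \car X$, the \textbf{Schreier graph} $G_S$ joins distinct points $x$ and $y$ when $y \in Sx$. A group always acts on itself by left multiplication. We use the same definition of asymptotic dimension as \cite{IS24}.

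\begin{defn}
A \textbf{$d$-coloring} of $X$ is a map $X \to d = \{0, \ldots, d-1\}$. It is \textbf{$S$-separated} if the graph of monochromatic edges of $G_S$ has bounded components. A group $\Delta$ has \textbf{asymptotic dimension} less than $d$, written $\asdim(\Delta) < d$, if $\Delta$ has an $S$-separated $d$-coloring for every $S \Subset \Delta$.
\end{defn}

\section{Generic colorings}

We first transfer colorings from the group to the generic action.

\begin{prop}\label{generic}
Let $\Delta \le \Gamma$ satisfy $\asdim(\Delta) < d$, and let $S \Subset \Delta$. Then every action in some dense open subset of $\Act(\Gamma)$ has a continuous $S$-separated $d$-coloring.
\end{prop}

\begin{proof}
Copy an $S$-separated $d$-coloring of $\Delta$ to each coset $\Delta\gamma$. This gives a $d$-coloring $y_0$ of $\Gamma$ whose monochromatic components in $G_S$ have at most $m$ elements, for some $m$. Let $\mathcal K$ be the family of $G_S$-connected sets $K \subseteq \Gamma$ with $1 \in K$ and $|K| = m+1$. All of these are subsets of $S^m$.

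Call a $d$-coloring of a $\Gamma$-set $X$ \textbf{good} if it is nonconstant on $Kx$ for all $K \in \mathcal K$ and $x \in X$. Thus $y_0$ is good. Every good coloring is $S$-separated: a monochromatic component with more than $m$ points would contain a tree on $m+1$ vertices, and lifting this tree to $\Gamma$ edge by edge writes its vertex set as $Kx$ with $K \in \mathcal K$. So it suffices to show that
\[
    \mathcal U = \{\mbf a \in \Act(\Gamma) : \text{$\mbf a$ has a continuous good coloring}\}
\]
is open and dense.

Whether a continuous coloring $c$ is good for $\mbf a$ depends only on the finitely many maps $c \circ \gamma^{\mbf a}$ with $\gamma \in S^m$. Since $c$ depends on only finitely many bits, these maps are unchanged by a small enough perturbation of $\mbf a$. Hence $\mathcal U$ is open.

For density, let $Y \subseteq d^\Gamma$ be the set of good colorings of $\Gamma$. It is nonempty, closed, and invariant under the shift action $(\gamma y)(\delta) = y(\delta\gamma)$. Given $\mbf a \in \Act(\Gamma)$, let $\Gamma$ act on $2^\N \times Y$ by $\gamma(x,y) = (\gamma^{\mbf a}x, \gamma y)$. The continuous coloring $(x,y) \mapsto y(1)$ is good for this action, because $(\gamma y)(1) = y(\gamma)$.

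By Brouwer's theorem, $N \times Y$ is homeomorphic to $N$ for every cylinder $N \subseteq 2^\N$. So for each $n$ there is a homeomorphism $h_n : 2^\N \times Y \to 2^\N$ such that $h_n(x,y)$ always has the same first $n$ bits as $x$. Transporting the product action along $h_n$ gives an action $\mbf a_n \in \mathcal U$. If $z = h_n(x,y)$, then $z$ shares its first $n$ bits with $x$, and $\gamma^{\mbf a_n}z = h_n(\gamma^{\mbf a}x, \gamma y)$ shares its first $n$ bits with $\gamma^{\mbf a}x$. Since each $\gamma^{\mbf a}$ is uniformly continuous, it follows that $\mbf a_n \to \mbf a$.
\end{proof}

\section{Cutsets and hyperfiniteness}

\begin{defn}
A \textbf{cutset} of a Borel graph $G$ is a Borel set of edges $C \subseteq G$ such that $G \setminus C$ has bounded components.
\end{defn}

For instance, $G$ is a cutset of itself. We now show how to multiply cutsets.

\begin{prop}\label{multiply}
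Let $\Gamma \car X$ be a Borel action, let $S \Subset \Gamma$, and suppose that $X$ has a Borel $S^r$-separated $d$-coloring for every $r \ge 1$. Let $C_0, \ldots, C_{d-1}$ be cutsets of $G_S$, and let $k \ge 1$. Then there are cutsets $C'_0, \ldots, C'_{k-1}$ of $G_S$ such that every edge $e$ satisfies
\[
    |\{i < k : e \in C'_i\}| \le |\{j < d : e \in C_j\}|.
\]
\end{prop}

\begin{proof}
Choose $\ell \ge 1$ such that the components of each $G_S \setminus C_j$ have at most $\ell$ points. Take a Borel $S^{2k\ell}$-separated $d$-coloring, with color classes $U_0, \ldots, U_{d-1}$, and let $m$ bound the sizes of its monochromatic components in $G_{S^{2k\ell}}$. Let $\rho$ be the path metric of $G_S$. For an edge $e$, let $\rho(e, U_j)$ be the distance to $U_j$ from the nearer endpoint of $e$, which may be infinite. For $i < k$ and $j < d$, put
\[
    A^i_j = \{e \in G_S : i\ell \le \rho(e, U_j) < (i+1)\ell\},
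    \qquad
    C'_i = \bigcup_{j<d} \bigl(C_j \cap A^i_j\bigr).
\]
These sets are Borel, since $\rho(x, U_j) \le t$ iff $x \in S^t U_j$. For fixed $j$ the annuli $A^i_j$ are pairwise disjoint, which gives the inequality.

To see that $C'_i$ is a cutset, let $K$ be a component of $G_S \setminus C'_i$, and pick $j$ such that $K$ meets $U_j$. We claim that every point of $K$ is at distance less than $(i+1)\ell$ from $U_j$. Otherwise, since the distance to $U_j$ changes by at most $1$ along an edge, some path in $G_S \setminus C'_i$ starts at distance $i\ell$, ends at distance $(i+1)\ell$, and has all its other vertices at distances strictly in between. Its edges lie in $A^i_j$ but not in $C'_i$, so none of them lies in $C_j$. But it has at least $\ell+1$ distinct vertices, contrary to the choice of $\ell$.

By the claim, we can choose for each $x \in K$ a point $u(x) \in U_j$ with $\rho(x, u(x)) < k\ell$. If $x, y \in K$ are adjacent, then $\rho(u(x), u(y)) \le 2k\ell$. So $u(K)$ lies in a single monochromatic component of $G_{S^{2k\ell}}$, and hence $|u(K)| \le m$. Since $K \subseteq S^{k\ell}u(K)$, we conclude that $|K| \le m|S|^{k\ell}$.
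\end{proof}

Iterating this proposition gives the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Gamma$ as the union of sets $S_0 \subseteq S_1 \subseteq \cdots$ with $S_n \Subset \Gamma$, and choose integers $d_n > \asdim(\langle S_n \rangle)$. By Proposition \ref{generic}, comeagerly many Cantor actions have a continuous $S_n^r$-separated $d_n$-coloring for all $n$ and $r$. We show that every such action is hyperfinite. Fix one, and write $G_n$ for its Schreier graph $G_{S_n}$.

We recursively construct a list $L_n$ of $d_n$ cutsets of $G_n$, with repetitions allowed, and one further cutset $D_n$ of $G_n$. Let $L_0$ consist of $d_0$ copies of $G_0$. Given $L_n$, use Proposition \ref{multiply} to turn it into $d_{n+1}+1$ cutsets of $G_n$. Set one of them aside as $D_n$, and add the edges of $G_{n+1} \setminus G_n$ to each of the others to obtain $L_{n+1}$. The entries of $L_{n+1}$ are cutsets of $G_{n+1}$, since deleting $C \cup (G_{n+1} \setminus G_n)$ from $G_{n+1}$ leaves $G_n \setminus C$.

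For $e \in G_n$, let $w_n(e)$ be the number of entries of $L_n$ which contain $e$. Proposition \ref{multiply} gives
\[
    w_{n+1}(e) + \mathbf 1_{D_n}(e) \le w_n(e).
\]
A nonincreasing sequence of natural numbers drops only finitely often, so each edge lies in only finitely many $D_n$. Therefore the Borel graphs
\[
    H_n = G_n \setminus \bigcup_{p \ge n} D_p
\]
increase to $\bigcup_n G_n$, which joins any two distinct points of the same orbit. Each $H_n$ has finite components, as it is contained in $G_n \setminus D_n$. So the connectedness relations of the $H_n$ are Borel equivalence relations with finite classes, and they increase to the orbit equivalence relation.
\end{proof}

\end{document}
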